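# Sharp error bounds for sequential Monte Carlo on multimodal targets under local Poincaré inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schweizer's error bound for sequential Monte Carlo (SMC) on multimodal targets assumes that the kernels are hyperbounded and never move between modes. We remove both assumptions. If the $n$ intermediate laws are mixtures with weights at least $w$ and local Poincaré constant $C$, and successive density ratios are at most $\gamma$, then running time $C\log(9\gamma^3)$ per level gives mean squared error $O(n\gamma/(wN))$ for every number $N$ of particles. This is optimal in $n,\gamma,w$ and $N$, and improves the bound of Lee and Santana-Gijzen under weaker hypotheses. We also obtain the sharp rate for unbounded density ratios. Finally, we show that a bottleneck ratio can replace $1/w$ when the kernels do not cross between modes, but not in general.

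## 1. Setting and known results

Let $\mu_0,\dots,\mu_n$ ($n\ge1$) be probability measures on a standard Borel space $E$, with densities $g_j=d\mu_{j+1}/d\mu_j$. Let $K_j$ be a Markov kernel preserving $\mu_j$.

SMC with multinomial resampling starts from $N$ independent samples of $\Phi_0=\mu_0$. If $\eta_j$ is the empirical measure at level $j$, the $N$ particles at level $j+1$ are conditionally independent with law
$$\Phi_{j+1}(f)=\eta_j(g_jK_{j+1}f)/\eta_j(g_j).$$
If all weights vanish, the run *dies* and is continued arbitrarily. Put
$$Z_k=\prod_{j<k}\eta_j(g_j),\qquad \nu_k=Z_k\eta_k,$$
$$Q_{k,k}f=f,\qquad Q_{j,k}f=g_jK_{j+1}Q_{j+1,k}f,\qquad h_{j,k}=Q_{j,k}1 .$$
Thus $Z_n$ is the estimated normalizing constant divided by the true one. The asymptotic variance of $\nu_n(f)$ is $\sigma^2(f)=\sum_{j=0}^n\operatorname{Var}_{\mu_j}(Q_{j,n}f)$. We measure errors by
$$\mathrm{MSE}=\sup_{|f-\mu_nf|\le1}\mathbb E(\eta_nf-\mu_nf)^2,\qquad \mathrm{TV}=\sup_S|\mathbb E\eta_n(S)-\mu_n(S)|.$$

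In the following list, $\gamma$ bounds the density ratios, $M$ is the number of modes, $w$ is the smallest mode weight and $\varepsilon$ is the accuracy.

- **Schweizer [1]**, following Eberle and Marinelli [2], treats refining partitions that the kernels never cross. He assumes local spectral gaps and local hyperboundedness with constant $\vartheta$. Let $A=\max A_{j,k}$ be his mass-growth constant, the largest product of successive mass ratios along a chain of nested cells. His bound applies once $N\gtrsim n\vartheta^2A^2\gamma^{O(1)}$.
- **Paulin, Jasra and Thiery [3]** allow crossings under a sup-norm metastability condition. They bound only the asymptotic variance.
- **Mathews and Schmidler [4]** use kernels restricted to a fixed partition, with local warm-start mixing. They need $N=\tilde O(n^2\gamma^2w^{-2}\varepsilon^{-2})$.
- **Han, Iyer and Slepčev [5]** treat low-temperature Langevin dynamics on a torus with $N=O(n^2\varepsilon^{-2})$ and non-explicit constants.
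- **Lee and Santana-Gijzen [6]** give the best general bound that I know of. They allow overlapping mixture components with log-Sobolev constant $C_{LS}$. They obtain $\mathrm{MSE}\le\varepsilon^2$ and $\mathrm{TV}\le\varepsilon$ with running time $t\ge 2C_{LS}\gamma^7$ per level and
$$N\gtrsim \frac{n\gamma M}{w\varepsilon^2}+\frac{n\gamma^{35/8}M^{7/4}}{w^{15/8}}.\tag{1}$$

The paper [6] leaves open whether the bounds on $g_j$ and $f$ can be relaxed. It also conjectures that the complexity should depend on a bottleneck coefficient, or on the total variation of the weights, instead of on $w$.

## 2. Results

### 2.1 The main theorem

Let $\mathcal P_0,\dots,\mathcal P_n$ be finite partitions of $E$, each refining the previous one. Let $\mathcal A_j$ consist of the unions of cells of $\mathcal P_j$, and let $\Pi_j$ be conditional expectation on $\mathcal A_j$ under $\mu_j$. We assume $K_j1_F=1_F$ for $F\in\mathcal A_j$. The trivial partition $\{E\}$ is always allowed, and we use it when the kernels move between modes.

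There are two hypotheses, with constants $W,B,\gamma\ge1$ and $\lambda\ge0$.

**(M)** For $1\le j\le n$ and $0\le\psi\in L^2(\mu_j)$,
$$\|(K_j\psi-W\Pi_j\psi)_+\|_{L^2(\mu_j)}\le\lambda\|\psi\|_{L^2(\mu_j)}.$$

**(G)** There are $\mathcal A_j$-measurable functions $V_j:E\to[1,B]$ such that
$$g_jV_{j+1}\le\gamma V_j,\qquad \mu_k(F)\le\mu_j(V_j1_F)\quad(k\ge j,\ F\in\mathcal A_j).$$

Let $[f]=\max_{F\in\mathcal P_n}\mu_n(f^4\mid F)^{1/4}$, ignoring null cells.

**Theorem 1.** Assume (M), (G) and $\theta:=\lambda\gamma^{3/2}<1$. Put
$$L=\gamma WB\,\frac{1+\theta}{(1-\theta)^2},\qquad x=\frac{(n+1)L}{N}.$$
For every $N\ge1$ and every $f$ with $[f]<\infty$,
$$\mathbb E(\nu_nf-\mu_nf)^2\le\frac{\sigma^2(f)}N+(e^x-1-x)[f]^2\le(e^x-1)[f]^2.\tag{2}$$
Moreover, $\mathrm{MSE}\le5x$ and $\mathrm{TV}\le3x$.

**Schweizer's setting.** A local spectral gap $\|K_j-\Pi_j\|_{2\to2}\le\lambda$ gives (M) with $W=1$. There are two useful choices in (G).

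1. Suppose, as in [1], that $g_j\le\gamma m_j$, where $m_j=\Pi_jg_j$. Set $V_n=1$, and on each cell $F\in\mathcal P_j$ set $V_j=\max(1,m_j\max_FV_{j+1})$. Then $g_jV_{j+1}\le\gamma V_j$ and $\mu_{j+1}(V_{j+1}1_F)\le\mu_j(V_j1_F)$. So (G) holds with $B=A$. The condition $\lambda^2\gamma^3<1$ is also required in [1]. Hence hyperboundedness is unnecessary, and the particle threshold falls from $n\vartheta^2A^2\gamma^{O(1)}$ to order $n\gamma A$.

2. If $g_j\le\gamma$, take $V_j\equiv B$, where $B$ is the *bottleneck ratio*
$$B=\max_{j\le k}\ \max_{F\in\mathcal P_j}\mu_k(F)/\mu_j(F)\le A.$$
This is the constant that [1] obtains in its error bound only for an idealized tree model.

### 2.2 Kernels that move between modes

We say that $K_j$ *runs for time $t$* in either of the following cases.

- $K_j=e^{t\mathcal L_j}$ for a $\mu_j$-reversible Markov semigroup with Dirichlet form $\mathcal E_j$.
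- $K_j=P_j^{2t}$ with $t\in\mathbb N$, where $P_j$ is $\mu_j$-reversible and positive semidefinite (for example, lazy). Then $\mathcal E_j(u)=\mu_j(u(I-P_j)u)$.

The local Poincaré hypothesis is

**(P)** $\mu_j=\sum_iw_j^i\pi_j^i$ is a countable mixture, and $\sum_iw_j^i\operatorname{Var}_{\pi_j^i}(u)\le C\,\mathcal E_j(u)$ for all $u$ in the domain of $\mathcal E_j$ and $1\le j\le n$.

The components may overlap. The hypotheses of [6] imply (P) with $C=C_{LS}/2$.

**Corollary 2.** Assume (P), $w_j^i\ge w$ and $g_j\le\gamma$. Let the kernels run for time $t\ge C\log(9\gamma^3)$. Then for every $N$,
$$\mathrm{MSE}\le\frac{30(n+1)\gamma}{wN},\qquad \mathrm{TV}\le\frac{18(n+1)\gamma}{wN},$$
and (2) holds with $L=6\gamma/w$ for all $f\in L^4(\mu_n)$.

| | Lee–Santana-Gijzen [6] | Corollary 2 |
|---|---|---|
| Local hypothesis | log-Sobolev | Poincaré |
| Time per level | $2C_{LS}\gamma^7$ | $C\log(9\gamma^3)$ |
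| Particles for $\mathrm{MSE}\le\varepsilon^2$ | (1) | $O(n\gamma/(w\varepsilon^2))$ |
| Particles for $\mathrm{TV}\le\varepsilon$ | (1) | $O(n\gamma/(w\varepsilon))$ |

The weaker hypothesis matters for Metropolis chains. On a non-atomic space they never satisfy a log-Sobolev inequality, since $\mathcal E(1_S)\le\pi(S)$ while $\operatorname{Ent}_\pi(1_S)=\pi(S)\log(1/\pi(S))$.

The density ratios need not be bounded either.

**Theorem 3.** Assume (M) for the trivial partition, with $\lambda\le N^{-5}$, and assume $\mu_j(g_j^2)\le\kappa$ for all $j$. Then both $\mathrm{MSE}$ and $\mathbb E\min\{1,(Z_n-1)^2\}$ are at most
$$24(n+1)\kappa W^2/N.$$
Under (P) with $w_j^i\ge w$, this applies with $W=2/w$ once $t\ge10C\log N$.

With $W=1$, standard SMC therefore estimates the normalizing constant in $\tilde O(n^2\kappa/(\varepsilon^2\,\mathrm{gap}))$ Markov steps under an absolute spectral gap alone. Le Fay, Chopin and Vihola [7] obtain order $n^2$ in terms of a $\beta$-mixing time. Under a spectral gap they obtain order $n^3$, for waste-free SMC.

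### 2.3 Optimality

**Theorem 4.** Let $\gamma\ge2$, $0<w\le1/24$ and $n\ge2\lceil\log_\gamma(1/w)\rceil$. There is a two-mode instance of Corollary 2, with perfect mixing inside each mode, and a set $F$ with $\mu_n(F)=1/2$, such that:

1. $\liminf_{N\to\infty}N\cdot\mathrm{MSE}\ge n\gamma/(32w)$.
2. If $N\le n\gamma/(32w)$, then with probability at least $3/4$ the run dies or $\eta_n(F)=0$.

This instance also satisfies (M) and (G) with $W=1$, $\lambda=0$ and $B=1/(2w)$.

For $\kappa\ge2$ and $n\ge2\lceil\log_2(1/w)\rceil$, there is likewise a two-mode instance of Theorem 3 with $\liminf_N N\cdot\mathrm{MSE}\ge n\kappa/(64w^2)$.

### 2.4 Crossings without a minimum weight

**Theorem 5.**

**(a)** Assume (P). Suppose that for each $0\le j<n$ we can write $\mu_{j+1}=\sum_i\hat w_j^i\hat\pi_j^i$ with $\hat w_j^i\le\rho_jw_j^i$ and $\hat\pi_j^i\le\gamma\pi_j^i$. Put $R=\prod_j\rho_j$. If the kernels run for time $t\ge n\gamma C/2$, then for $|f-\mu_nf|\le1$,
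$$\mathbb E|\eta_nf-\mu_nf|\le2(n+1)\sqrt{e\gamma R/N}.$$

**(b)** For every integer $m\ge4$ there is an instance with $n,M\le256m^3$ in which:

- the components are the same at all levels and satisfy the hypotheses of [6] with any $C_{LS}>0$;
- each weight is monotone in $j$ and changes by a factor of at most $2$ over the whole run;
- $g_j\le2$, $\sum_j\|\mu_{j+1}-\mu_j\|_{TV}\le1/4$ and $R=2^{m-1}$.

Nevertheless, $\mathrm{TV}\ge1/8$ for every $t\ge\log(16n)$ and every $N\le R/4$.

The conjecture in [6] is stated informally. Part (b) rules out any bound polynomial in $n$, $M$, $\gamma$, the bottleneck ratio and the total variation of the weights that holds for all sufficiently long running times. Part (a) proves a version with the multiplicative variation $R$, and (b) shows that the exponent of $R$ is optimal. I do not claim that the dependence on $n$ in (a) is optimal.

In the example of (b), Schweizer's constant is $A=2$. If the MCMC moves are switched off, Theorem 1 shows that $O(n)$ particles suffice. Moves between modes can thus raise the particle requirement from $O(n)$ to $\exp(\Omega(n^{1/3}))$. A small increase in asymptotic variance caused by such moves was observed in [3].

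## 3. Second-moment inequalities

The martingale decomposition used here is standard [8]. Since $Z_{j+1}\Phi_{j+1}(\phi)=\nu_j(g_jK_{j+1}\phi)$, the process $j\mapsto\nu_j(Q_{j,k}f)$ is a martingale. Hence $\mathbb E\nu_k=\mu_k$, and
$$\nu_kf-\mathbb E\nu_kf=\sum_{j=0}^kZ_j(\eta_j-\Phi_j)(Q_{j,k}f).\tag{3}$$
In particular, $\nu_k$ almost surely does not charge a given $\mu_k$-null set, so almost-everywhere inequalities suffice below.

Now let the weights $g_j$ be bounded. Since $Z_j$ and $\Phi_j$ are determined by the levels before $j$,
$$\operatorname{Cov}(\nu_kf,\nu_kf')=\frac1N\sum_{j=0}^k\mathbb E\big[Z_j^2\operatorname{Cov}_{\Phi_j}(Q_{j,k}f,Q_{j,k}f')\big]\qquad(f,f'\in L^2(\mu_k)).$$
Define the positive measures
$$\alpha_j(\psi)=\mathbb E[Z_j\nu_j(\psi)]=\mathbb E[Z_j^2\Phi_j(\psi)].$$
Take $f=f'$, and note that $\mathbb E(Z_j\Phi_jQ_{j,n}f)^2\ge(\mathbb E\nu_nf)^2$ by Jensen's inequality. This gives
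$$\operatorname{Var}\nu_n(f)\le\frac1N\sum_{j=0}^n\Big[\alpha_j\big((Q_{j,n}f)^2\big)-(\mathbb E\nu_nf)^2\Big].\tag{4}$$
Next take $f=1$ and $f'=\psi\ge0$. The term $j=k$ vanishes, so
$$\alpha_k(\psi)\le\mu_k(\psi)+\frac1N\sum_{j<k}\alpha_j(h_{j,k}\,Q_{j,k}\psi).\tag{5}$$
The same proofs give (4) and (5) for a system run with bounded weights $0\le\tilde g_j\le g_j$, for which $\mathbb E\tilde\nu_k\le\mu_k$.

## 4. Proof of Theorem 1

The difficulty in iterating (5) is that $h_{j,k}Q_{j,k}\psi$ is a product of two functions controlled only in $L^2$. We split each factor into pieces whose sup norms grow geometrically and whose $L^2$ norms decay faster. Each product of two pieces is then small in $L^2$.

Put $H=\gamma W$ and $\omega_j(F)=\max_{l\ge j}\mu_l(F)$. Then $\omega_j$ is nonincreasing in $j$ and $\omega_j(E)=1$. By (G), $\omega_j(F)\le\mu_j(V_j1_F)$ for $F\in\mathcal A_j$. Write
$$|\phi|_{j,F}=\mu_j(\phi^2V_j^{-1}1_F)^{1/2}.$$
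For $\psi\ge0$, let $\|\psi\|_{(j)}$ be the least $c$ such that
$$\mu_j(\psi1_F)\le c\,\omega_j(F)\quad\text{and}\quad|\psi|_{j,F}\le c\sqrt{H\omega_j(F)}\qquad\text{for all }F\in\mathcal A_j .$$
This functional is monotone and positively homogeneous. It satisfies
$$\mu_j(\psi)\le\|\psi\|_{(j)},\qquad\|1\|_{(j)}\le1,\qquad\|f^2\|_{(n)}\le[f]^2 .$$

**Lemma 6.** For $j\le k$ and $\psi\ge0$, we have $\|h_{j,k}Q_{j,k}\psi\|_{(j)}\le L\|\psi\|_{(k)}$.

*Proof.* Assume $\|\psi\|_{(k)}\le1$ and write $\psi_j=Q_{j,k}\psi$. For $l\ge j$, the kernel $K_l$ commutes with multiplication by $\mathcal A_j$-measurable functions. Hence
$$\mu_j(\psi_j1_F)=\mu_k(\psi1_F)\le\omega_j(F)\quad(F\in\mathcal A_j),\qquad\text{and so}\qquad\Pi_j\psi_j\le V_j.\tag{6}$$

*The decomposition.* Let $S_j\phi=(K_j\phi-W\Pi_j\phi)_+$. Define nonnegative pieces $\psi_j^{(a)}$, $0\le a\le k-j$, by $\psi_k^{(0)}=\psi$ and, for $j<k$,
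$$\psi_j^{(a+1)}=g_jS_{j+1}\psi_{j+1}^{(a)},\qquad \psi_j^{(0)}=g_j\sum_a\min\big(K_{j+1}\psi_{j+1}^{(a)},\,W\Pi_{j+1}\psi_{j+1}^{(a)}\big).$$
By induction, $\psi_j=\sum_a\psi_j^{(a)}$. We claim that
$$\psi_j^{(a)}\le H\gamma^aV_j\qquad(a<k-j),\tag{7}$$
$$|\psi_j^{(a)}|_{j,F}\le(\lambda\sqrt\gamma)^a\sqrt{H\omega_j(F)}\qquad(a\le k-j,\ F\in\mathcal A_j).\tag{8}$$

We use downward induction on $j$. For $j=k$, (7) is empty and (8) is part of the assumption. Let $j<k$. By (6) and (G),
$$\psi_j^{(0)}\le Wg_j\Pi_{j+1}\psi_{j+1}\le Wg_jV_{j+1}\le HV_j .$$
Hence $|\psi_j^{(0)}|_{j,F}^2\le H\mu_j(\psi_j1_F)\le H\omega_j(F)$. This settles $a=0$.

For $a+1<k-j$,
$$\psi_j^{(a+1)}\le g_jK_{j+1}\psi_{j+1}^{(a)}\le H\gamma^ag_jV_{j+1}\le H\gamma^{a+1}V_j,$$
which proves (7).

For (8), note that $S_{j+1}$ commutes with multiplication by $V_{j+1}^{-1/2}1_F$. So (G) and (M) give, for $\phi\ge0$,
$$|g_jS_{j+1}\phi|_{j,F}^2=\mu_{j+1}\big(g_jV_j^{-1}1_F(S_{j+1}\phi)^2\big)\le\gamma|S_{j+1}\phi|_{j+1,F}^2\le\gamma\lambda^2|\phi|_{j+1,F}^2 .$$
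Since $\omega_{j+1}\le\omega_j$, this proves (8).

Apply the same construction to the function $1$, obtaining $h_{j,k}=\sum_ah_j^{(a)}$. These pieces satisfy (8). They satisfy (7) *also for $a=k-j$*, because $1\le HV_k$ starts the induction.

*The product.* Consider $h_j^{(a)}\psi_j^{(b)}$ and let $s=\max(a,b)$. If $a\le b$, use (7) for $h_j^{(a)}$ and (8) for $\psi_j^{(b)}$. If $b<a$, then $b<k-j$, so we may use (7) for $\psi_j^{(b)}$ and (8) for $h_j^{(a)}$. In both cases
$$|h_j^{(a)}\psi_j^{(b)}|_{j,F}\le HB\,\theta^s\sqrt{H\omega_j(F)} .$$
At most $2s+1$ pairs have maximum $s$, and $\sum_s(2s+1)\theta^s=(1+\theta)/(1-\theta)^2$. Hence
$$|h_{j,k}\psi_j|_{j,F}\le L\sqrt{H\omega_j(F)}.$$
Finally, Cauchy–Schwarz, (8) and $\lambda\sqrt\gamma\le\theta$ give
$$\mu_j(h_{j,k}\psi_j1_F)\le B\,|h_{j,k}|_{j,F}\,|\psi_j|_{j,F}\le\frac{BH\omega_j(F)}{(1-\theta)^2}\le L\,\omega_j(F).\qquad\square$$

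*Proof of Theorem 1.* Let $q=1+L/N$. We claim that for $\psi\ge0$,
$$\alpha_k(\psi)\le\mu_k(\psi)+(q^k-1)\|\psi\|_{(k)}\le q^k\|\psi\|_{(k)}.\tag{9}$$
This follows by induction on $k$ from (5) and Lemma 6, since $\frac LN\sum_{j<k}q^j=q^k-1$.

By Cauchy–Schwarz, $(Q_{j,n}f)^2\le h_{j,n}Q_{j,n}(f^2)$. Lemma 6 therefore gives $\|(Q_{j,n}f)^2\|_{(j)}\le L[f]^2$. In particular $\sigma^2(f)/N\le x[f]^2$. Inserting (9) in (4),
$$\operatorname{Var}\nu_n(f)\le\frac{\sigma^2(f)}N+\frac LN\sum_{j=0}^n(q^j-1)[f]^2=\frac{\sigma^2(f)}N+(q^{n+1}-1-x)[f]^2 .$$
Since $q^{n+1}\le e^x$, this proves (2).

Now let $\mu_nf=0$ and $|f|\le1$. We have
$$\eta_nf=\nu_nf+(1-Z_n)\eta_nf.\tag{10}$$
Applying (2) to $f$ and to $1$ gives $\mathbb E(\eta_nf)^2\le\min\{1,4(e^x-1)\}\le5x$. Taking expectations in (10) and using Cauchy–Schwarz gives $|\mathbb E\eta_nf|\le\min\{1,2(e^x-1)\}\le3x$. $\square$

## 5. Proof of Corollary 2

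Condition (M) holds whenever the dynamics leaves small sets quickly. The proof uses the truncation idea familiar from spectral-profile arguments [9].

**Lemma 7.** Let $K$ run for time $t$, with invariant law $\mu$. Suppose $\mathcal E(u)\ge\Lambda\mu(u^2)$ whenever $u\ge0$ and $\mu(u>0)\le v$. Then $K$ satisfies (M) for the trivial partition, with $W=1/v$ and $\lambda=e^{-\Lambda t}$.

*Proof.* Let $\psi\ge0$ with $\mu(\psi)>0$. Let $\phi_s$ be the evolution of $\psi-\mu(\psi)/v$ under the dynamics, and let $u_s=(\phi_s)_+$. By Markov's inequality, $\mu(u_s>0)\le v$. Also $\|u_0\|_2\le\|\psi\|_2$.

In continuous time, the Dirichlet form satisfies $\mathcal E(\phi_+,\phi_-)\le0$. So for $s>0$,
$$\tfrac d{ds}\|u_s\|_2^2=-2\mathcal E(\phi_s,u_s)\le-2\mathcal E(u_s)\le-2\Lambda\|u_s\|_2^2 .$$
In discrete time, $u_{s+1}\le Pu_s$ and
$$\|Pu_s\|_2^2\le\mu(u_sPu_s)\le(1-\Lambda)\|u_s\|_2^2,$$
and we take $2t$ steps. In both cases the final norm is at most $e^{-\Lambda t}\|\psi\|_2$. $\square$

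Assume (P) with all weights at least $w$. If $\mu_j(u>0)\le w/2$, then $\pi_j^i(u>0)\le1/2$ for every $i$. For $u\ge0$, Cauchy–Schwarz then gives $\operatorname{Var}_{\pi_j^i}(u)\ge\pi_j^i(u^2)/2$. Summing over $i$ gives $\mathcal E_j(u)\ge\mu_j(u^2)/(2C)$. So (M) holds with
$$W=2/w,\qquad\lambda=e^{-t/(2C)}.\tag{11}$$
Condition (G) holds with $V_j\equiv B=1$. For $t\ge C\log(9\gamma^3)$ we have $\theta\le1/3$, and hence $L\le6\gamma/w$. Theorem 1 now gives Corollary 2. $\square$

## 6. Proof of Theorem 3

The last sentence of the theorem follows from (11). For the rest, put $L=4\kappa W^2$ and $x=(n+1)L/N$ in this section. We must prove the bound $6x$. We may assume $\lambda=N^{-5}$ and $x\le1/6$, so that $N\ge24(n+1)\kappa$. Note that $\kappa\ge1$.

**Step 1: truncated weights.** Let $U=\lambda^{-2/3}$ and $\tilde g_n=1$. For $j=n-1,\dots,0$ we define $\tilde g_j=g_j1_{D_j}$. Tildes denote objects built from these weights. Write $\tilde p_{j,k}=\tilde Q_{j,k}(\tilde g_k^2)$, and set
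$$D_j=\{g_j\le U\}\cap\bigcap_{k=j+1}^n\big\{K_{j+1}\tilde h_{j+1,k}\le2W,\ \ K_{j+1}\tilde p_{j+1,k}\le2W\kappa\big\}.$$
This uses only the truncated weights with index above $j$. By construction,
$$\tilde h_{j,k}\le2W\tilde g_j,\qquad\tilde p_{j,k}\le2W\kappa\,\tilde g_j\qquad(j<k).\tag{12}$$

If $\psi\ge0$ and $\mu_{j+1}(\psi)\le c$, then (M) and Chebyshev's inequality give
$$\mu_{j+1}(K_{j+1}\psi>2Wc)\le\lambda^2\mu_{j+1}(\psi^2)/(Wc)^2 .$$
Apply this to $\tilde h_{j+1,k}$ with $c=1$ and to $\tilde p_{j+1,k}$ with $c=\kappa$. By (12), each resulting bound is at most $4\kappa\lambda^2$. The one exception is $\tilde p_{j+1,j+1}=\tilde g_{j+1}^2$, whose bound is at most $\lambda^2U^2$. Also $\mu_{j+1}(g_j>U)\le\kappa/U$. Therefore
$$\mu_{j+1}(D_j^c)\le\frac\kappa U+\lambda^2U^2+8n\kappa\lambda^2\le10n\kappa N^{-10/3}\le\delta:=\frac1{5N^2}.$$

**Step 2: the truncated system.** Let $\beta_k=\tilde\alpha_k(\tilde g_k^2)$. By (5) and (12),
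$$\beta_k\le\kappa+\frac LN\sum_{j<k}\beta_j,\qquad\text{so}\qquad\beta_k\le\kappa(1+L/N)^k .$$
For $|f|\le1$ we have $(\tilde Q_{j,n}f)^2\le4W^2\tilde g_j^2$. So (4) gives $\operatorname{Var}\tilde\nu_n(f)\le e^x-1$.

Since $\mu_{j+1}(\tilde h_{j+1,n}^2)\le L$, Cauchy–Schwarz gives
$$\mu_j(\tilde h_{j,n})=\mu_{j+1}(1_{D_j}K_{j+1}\tilde h_{j+1,n})\ge\mu_{j+1}(\tilde h_{j+1,n})-\sqrt{\delta L}.$$
Thus $1-\mathbb E\tilde Z_n\le n\sqrt{\delta L}\le x/4$. Because $\mathbb E\tilde\nu_n\le\mu_n$, the bias of $\tilde\nu_nf$ is also at most $x/4$. Hence
$$\mathbb E(\tilde\nu_nf-\mu_nf)^2\le e^x-1+x^2/16\le1.2\,x\qquad(|f|\le1).\tag{13}$$

**Step 3: coupling.** Start both systems from the same particles. At step $j$, draw the parents of the original system with weights $g_j$. The truncated system keeps each parent lying in $D_j$ and redraws the others independently with weights $\tilde g_j$. This gives it the correct law. If no parent is redrawn, use the same moves in both systems.

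Let $\mathcal B_j$ be the event that $j$ is the first step at which a parent is redrawn or the truncated run dies. After that step the systems run independently. Put $\mathcal B=\bigcup_j\mathcal B_j$.

If the truncated run dies, then $\tilde Z_n=0$. Otherwise its parents lie in $D_j$. The conditional mean of $\tilde Z_n$ given these parents and the past is $\tilde Z_{j+1}$ times the average of $K_{j+1}\tilde h_{j+1,n}$ over the parents. It is therefore at most $2W\tilde Z_j\tilde\eta_j(g_j)$.

The conditional probability of a redraw is at most $N\tilde\eta_j(g_j1_{D_j^c})/\tilde\eta_j(g_j)$. Hence
$$\mathbb E[\tilde Z_n1_{\mathcal B}]\le2WN\sum_{j<n}\mathbb E\tilde\nu_j(g_j1_{D_j^c})\le2WNn\delta\le x/10 .$$

**Step 4: conclusion.** Let $\mu_nf=0$ and $|f|\le1$. Off $\mathcal B$ we have $\eta_n=\tilde\eta_n$, so by (10),
$$(\eta_nf)^2\le2(\tilde\nu_nf)^2+2(\tilde Z_n-1)^2 .$$
On $\mathcal B$, use $1\le(\tilde Z_n-1)^2+2\tilde Z_n$. With (13), this gives $\mathrm{MSE}\le4.8x+0.2x\le6x$.

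Off $\mathcal B$ we also have $Z_n\ge\tilde Z_n$, and so
$$\min\{1,(Z_n-1)^2\}\le2(\tilde Z_n-1)^2+2(Z_n-\tilde Z_n).$$
Since $\mathbb EZ_n=1$, we have $\mathbb E[(Z_n-\tilde Z_n)1_{\mathcal B^c}]\le x/4+x/10$. Treating $\mathcal B$ as before,
$$\mathbb E\min\{1,(Z_n-1)^2\}\le2.4x+0.7x+0.2x\le6x.\qquad\square$$

## 7. Proof of Theorem 4

Let $m=n-\lceil\log_\gamma(1/w)\rceil\ge n/2$. Take $E=\{0,1\}\times[0,1]$ and $F=\{1\}\times[0,1]$, and set
$$\mu_j=\mathrm{Bernoulli}(p_j)\otimes\mathrm{Unif}[0,\gamma^{-\min(j,m)}],\qquad p_j=\min\{\tfrac12,\,w\gamma^{(j-m)_+}\}.$$
The kernel $K_j$ keeps the first coordinate and redraws the second. It is an orthogonal projection, so it runs for time $t$ for every $t\in\mathbb N$, and (P) holds with $C=1$. Clearly $g_j\le\gamma$. For the partition $\{F,F^c\}$ we have $K_j=\Pi_j$, and the bottleneck ratio is $1/(2w)$.

**Part 1.** Let $f=1_F-\frac12$. For $j<m$ we have $Q_{j,n}f=g_j/(4w)$ on $F$, and $\mu_j(g_j^21_F)=w\gamma$. Thus
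$$\sigma^2(f)\ge m\gamma/(16w)\ge n\gamma/(32w).$$
For bounded weights and bounded centred $f$, the central limit theorem [10, §9.4] states that $\sqrt N\eta_nf$ converges in law to $\mathcal N(0,\sigma^2(f))$. Fatou's lemma gives the claim.

**Part 2.** For $j<m$, the number of particles with positive weight is $\mathrm{Bin}(N,1/\gamma)$. These weights are equal and depend only on the fresh second coordinates. If the run dies, continue it with a single common parent, which does not change the event under study.

Given all second coordinates, parents are then chosen independently and uniformly from a pool of size $T_j\ge1$, where $\mathbb ET_j\le N/\gamma+1$.

Trace the population at level $m$ backwards, and let $1+X_j$ be its number of ancestors at level $j$. Given $X_{j+1}=b$ and $T_j=T$, the mean of $X_j$ is
$$(T-1)\big(1-(1-1/T)^b\big)\le\frac{2Tb}{2T+b}.$$
For $T>1$, this uses $1-1/T\ge e^{-1/(T-1)}$ and $1-e^{-y}\le y/(1+y/2)$.

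The right side is jointly concave in $(b,T)$. So Jensen's inequality gives
$$\frac1{\mathbb EX_j}\ge\frac1{\mathbb EX_{j+1}}+\frac1{2\mathbb ET_j},\qquad\text{hence}\qquad\mathbb EX_0\le\frac{2(N/\gamma+1)}m .$$
The initial first coordinates are independent of this genealogy. So the probability that any particle lies in $F$ at level $m$ is at most
$$w(1+\mathbb EX_0)\le3w+4wN/(n\gamma)\le1/4.$$
No particle can enter $F$ later.

**The last claim.** During the first $m=n-\lceil\log_2(1/w)\rceil$ steps, shrink the interval only on $F$, by the factor $\Gamma=1+(\kappa-1)/w$ per step. Then $\mu_j(g_j^2)=1-w+w\Gamma=\kappa$. Afterwards double $p_j$ at each step, capped at $1/2$, so that $\mu_j(g_j^2)\le2\le\kappa$. As in Part 1,
$$\sigma^2(f)\ge m\Gamma/(16w)\ge n\kappa/(64w^2).\qquad\square$$

## 8. Proof of Theorem 5

### Part (a)

If $\hat\pi\le\gamma\pi$, the triangle inequality gives $\hat\pi(v^2)^{1/2}\le|\pi v|+(\gamma\operatorname{Var}_\pi v)^{1/2}$. Hence
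$$\hat\pi(v^2)\le(1+1/n)\big[\pi(v^2)+n\gamma\operatorname{Var}_\pi v\big].$$
Summing over components and using (P),
$$\mu_{j+1}(v^2)\le\rho_j(1+1/n)\big[\mu_j(v^2)+2t\,\mathcal E_j(v)\big].$$
For $v=K_j\phi$, the bracket is at most $\mu_j(\phi^2)$. This follows from the spectral theorem and $(1+2ts)e^{-2ts}\le1$, together with $(1-s)^{4t}\le e^{-2ts}$ on $[0,1]$ in discrete time.

So $K_j:L^2(\mu_j)\to L^2(\mu_{j+1})$ has squared norm at most $\rho_j(1+1/n)$. By reversibility its adjoint is $u\mapsto K_j(g_ju)$.

The functions $u_j=K_jh_{j,n}$ satisfy $u_n=1$ and $u_j=K_j(g_ju_{j+1})$. Therefore $\mu_j(u_j^2)\le e\prod_{l\ge j}\rho_l$. Since $g_j\le\gamma\rho_j$ and every $\rho_l\ge1$,
$$\mu_j(h_{j,n}^2)=\mu_{j+1}(g_ju_{j+1}^2)\le e\gamma R\qquad(j<n).$$
The bound $\mu_n(h_{n,n}^2)\le e\gamma R$ is trivial.

We finish with a first-moment bound of the type in [11, Theorem 3.2]. For $|f|\le1$, the $j$-th term of (3) has expected modulus at most
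$$N^{-1/2}\,\mathbb E\Big[Z_j\sqrt{\Phi_j(h_{j,n}^2)}\Big]\le N^{-1/2}\sqrt{\mathbb EZ_j\cdot\mathbb E[Z_j\Phi_j(h_{j,n}^2)]}=\sqrt{\mu_j(h_{j,n}^2)/N}.$$
Sum over $j$ and apply (10). $\square$

### Part (b)

The construction imitates a counter-current heat exchanger. Read backwards in time, it pumps almost all of the mass of a large set into an exponentially small one.

**The instance.** Let $r=128m^2$, $S_i=\{i\}\times\{1,\dots,r\}$ and $E=\{*\}\cup S_1\cup\dots\cup S_m$. The components are the point masses, so all local functional inequalities hold trivially.

The target $\mu_n$ spreads mass $2^{-i-1}$ uniformly over $S_i$. It gives the rest, which is at least $1/2$, to $*$.

We define the steps going *down* from level $n$. For $i=1,\dots,m-1$ in turn, perform the following stage.

1. In one step, with identity kernel, halve the mass of each point of $S_i$ and give the excess to $*$. The points of $S_i$ and $S_{i+1}$ now have equal mass.
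2. Take $2r-1$ steps, indexed by $s=2,\dots,2r$, without changing the measure. In step $s$, the kernel $P$ resamples uniformly within each pair $\{(i,a),(i+1,b)\}$ with $a+b=s$, and fixes all other points.

Thus $n=2r(m-1)$ and $M=mr+1$. The stated properties of the weights are immediate.

Each $P$ is a symmetric projection and is reversible for the current measure. Running it for time $t$ gives $K=P$ in discrete time, and $K=e^{-t}I+(1-e^{-t})P$ in continuous time.

**The backward chain.** Let $Y_n$ be uniform on $S_1$, and let $Y_j\sim K_{j+1}(Y_{j+1},\cdot)$. By reversibility,
$$\mu_0(\phi\,Q_{0,n}1_{S_1})=\tfrac14\mathbb E\phi(Y_0)\quad\text{for all }\phi.\tag{14}$$
We claim that $\mathbb P(Y_0\notin S_m)\le1/8$.

First take $K=P$. The kernels are doubly stochastic, so $\mathbb P(Y_j=y)\le1/r$ for all $j$ and $y$.

Suppose the chain starts stage $i$ at $(i,a)$. It first meets the pair with indices $(a,1)$. After a pair $(a',b')$ it meets $(a',b'+1)$ or $(a'+1,b')$, each with probability $1/2$, until an index exceeds $r$. It ends in $S_i$ exactly when the second index exceeds $r$ first, and otherwise it ends in $S_{i+1}$.

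Let $D$ be the number of tails before the $r$-th head in fair coin tossing, so that $\mathbb ED=r$ and $\operatorname{Var}D=2r$. From $(i,a)$, the chain ends in $S_i$ with probability $\mathbb P(a+D\le r)$. So stage $i$ is the first failed transfer with probability at most
$$\frac1r\sum_{a=1}^r\mathbb P(D\le r-a)=\frac{\mathbb E(r-D)_+}r\le\frac{\sqrt{2r}}{2r}=\frac1{16m}.$$
Summing over stages gives $\mathbb P(Y_0\notin S_m)\le1/16$. In continuous time this probability increases by at most $ne^{-t}\le1/16$. This proves the claim.

**The particle system.** Each $g_j$ is smallest at $*$. So deterministically
$$Z_n\ge\mu_n(*)/\mu_0(*)\ge1/2,\qquad\text{and hence}\qquad\eta_n\le2\nu_n .$$
Let $\mathcal G$ be the event that no initial particle lies in $S_m$. For $N\le R/4=2^{m-3}$,
$$\mathbb P(\mathcal G^c)\le N2^{-m-1}\le1/16.$$
By the martingale property and (14),
$$\mathbb E[\nu_n(S_1)1_{\mathcal G}]=\mathbb E[\eta_0(Q_{0,n}1_{S_1})1_{\mathcal G}]\le\mu_0(1_{S_m^c}Q_{0,n}1_{S_1})\le1/32 .$$
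Thus $\mathbb E\eta_n(S_1)\le1/16+2/32=1/8$, whereas $\mu_n(S_1)=1/4$. $\square$
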